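\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm,mathrsfs}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathscr S}
\newcommand{\sF}{\mathsf F}
\newcommand{\sU}{\mathsf U}

\begin{document}
\title{Global solutions of the Cauchy problem for the hyperbolic Novikov--Veselov equation via total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global existence theorem for the real hyperbolic Novikov--Veselov equation with large initial data. The solution is expressed through the sum of all minors of a scattering kernel that evolves by the linear Airy flow. Although the Airy function oscillates, this sum stays at least $1$ for all $t\ge0$ whenever the initial kernel is totally nonnegative. We then show that this hypothesis holds if the Laplace invariants of the initial potential are positive. The result covers nonnegative products $f(x)g(y)$, including Gaussians of any height and non-decaying steps. For Schwartz data it is stable under perturbation, and the solution decays like $t^{-2/3}$. In the last part we show that the conclusion fails for negative data, for negative times, and for the flows of higher odd order.
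\end{abstract}

\maketitle

\section{Introduction}

The Moutard equation
\begin{equation}\label{M}
\Psi_{xy}+u(x,y)\Psi=0
\end{equation}
carries two classical discrete symmetries. The Moutard transformation \cite{Moutard} takes a particular solution $\Phi$ and replaces $u$ by $u+2(\ln\Phi)_{xy}$. The Laplace transformation \cite{Darboux} needs no particular solution. Its iterations produce the \emph{Laplace invariants}
\begin{equation}\label{h}
h_0=u,\qquad h_k=h_{k-1}+\partial_x\partial_y\ln(h_0h_1\cdots h_{k-1}),\quad k\ge1 .
\end{equation}

Equation \eqref{M} is also the spectral problem of the hyperbolic Novikov--Veselov (NV) equation
\begin{equation}\label{NV}
u_t=u_{xxx}+u_{yyy}+3\big((au)_x+(bu)_y\big),\qquad a_y=u_x,\quad b_x=u_y ,
\end{equation}
found by Nizhnik \cite{Niz}. Its elliptic counterpart is due to Veselov and Novikov \cite{VN}. The system fixes $a$ and $b$ only up to functions of $(x,t)$ and $(y,t)$, so a Cauchy problem needs conditions at infinity. We use the homogeneous ones:
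\begin{equation}\label{ab}
a=\int_{-\infty}^y u_x\,dy',\qquad b=\int_{-\infty}^x u_y\,dx' .
\end{equation}

For the elliptic equation, nonnegativity of the Schr\"odinger operator leads to global solutions for large data \cite{MP,NPT}, while other data blow up \cite{TT}. In the hyperbolic case the inverse scattering scheme goes back to \cite{Niz,BLMP}. Iterated Moutard transformations give Pfaffian solutions \cite{AN,Ohta}, and Zhou \cite{Zhou} constructed global multi-solitons. For the related Davey--Stewartson I system, global solvability rests on the unitarity of the scattering operator \cite{Niz23}. The Moutard equation conserves a skew form instead of a norm, so that argument is unavailable. We know of no earlier criterion of global existence for large data of \eqref{NV} outside explicit families.

Our starting point is the article of Yurova, Yurov and Yurov \cite{YYY}. They treat the data $u_0=-2\phi'(x)\Phi'(y)/(\phi+\Phi)^2$ and obtain
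\begin{equation}\label{YYY}
u=-\frac{2A_xB_y}{(A+B)^2},
\end{equation}
where $A(x,t)$ and $B(y,t)$ are Airy integrals. Their data are the solutions of the Liouville equation $h_1\equiv0$. Uniqueness and the possible zeros of $A+B$ are not examined there. (Their $a$ and $b$ need not satisfy \eqref{ab}, so a given datum may evolve differently in the two settings.) We replace the equation $h_1\equiv0$ by inequalities, and we prove that no singularity forms.

\begin{main}
Let $u_0$ be a Schwartz function of any size. Suppose that its Laplace invariants are positive on $\R^2$, either all of them or all that precede one which vanishes identically. Then \eqref{NV}, \eqref{ab} has a unique Schwartz solution with $u(0)=u_0$ for all $t\ge0$, and $|u|\le Ct^{-2/3}$. The same holds for every datum in a Schwartz neighbourhood of $u_0$.
\end{main}

This follows from Theorems \ref{global}--\ref{laplace} below, which say more. Theorem \ref{global} applies to every totally nonnegative scattering kernel in a class that allows exponential growth as $x,y\to+\infty$. Theorems \ref{stable} and \ref{laplace} show that on a bounded set of Schwartz data finitely many inequalities $h_k>0$ suffice.

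Total positivity is known to govern the regularity of KP and BKP line solitons \cite{KW,Chang}. There the tau function is a finite sum of real exponentials, each of which keeps its sign. Here the evolution destroys the positivity of the kernel, and the point is that the \emph{integrals} of its minors remain nonnegative. We derive this from the averages of characteristic polynomials in the Gaussian symplectic ensemble, whose Pfaffian structure is described by Borodin and Strahov \cite{BS}.

Sec.~\ref{s2} sets up the scattering transform, and Sec.~\ref{s3} proves the inequality for the Airy function. Sec.~\ref{s4} solves the Cauchy problem. Sec.~\ref{s5} relates the hypothesis to the Laplace invariants and gives examples. Sec.~\ref{s6} shows where the result stops.

\section{The Moutard equation and its scattering kernel}\label{s2}

The scheme of this section is Nizhnik's \cite{Niz}, and the inversion formula is a continuous form of the Pfaffians of \cite{AN,Ohta}. We give proofs because we need it in a specific form and without smallness.

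Put $Q(x,y)=(-\infty,x]\times(-\infty,y]$. Let $\cQ$ be the space of smooth real functions $v$ such that every $(1+|x|+|y|)^m\partial^\alpha v$ is integrable, and hence bounded, on every such quadrant. Let $\cS\subset\cQ$ be the Schwartz space.

For $u\in\cQ$ we solve \eqref{M} with $\Psi=1$ at $y=\eta$ and at $x=-\infty$, that is, $\Psi=1+\int_{-\infty}^x\int_y^\eta u\Psi$. The value of $\Psi$ at $(\xi,-\infty)$ is the Riemann function
\begin{equation}\label{G}
G[u](\xi,\eta)=1+\sum_{n\ge1}\ \int_{\substack{x_1<\dots<x_n<\xi\\ \eta>y_1>\dots>y_n}}\ \prod_{i=1}^n u(x_i,y_i)\,dx_i\,dy_i .
\end{equation}
We call $\sF[u]=\frac12\partial_\xi\partial_\eta G[u]$ the \emph{scattering kernel}. In the opposite direction, to a kernel $F$ we attach the sum of its minors,
\begin{equation}\label{tau}
\tau[F]=1+\sum_{n\ge1}\tau_n[F],\qquad
\tau_n[F](x,y)=\int_{\substack{x_1<\dots<x_n<x\\ y_1<\dots<y_n<y}}\det[F(x_i,y_j)]\,d\mathbf x\,d\mathbf y ,
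\end{equation}
and we put $\sU[F]=2\partial_x\partial_y\ln\tau[F]$ when $\tau[F]>0$. With $\epsilon(\mathbf x)=\prod_{i<j}\operatorname{sgn}(x_j-x_i)$ we have
\begin{equation}\label{eps}
\tau_n[F]=\frac1{n!}\int_{Q(x,y)^n}\epsilon(\mathbf x)\epsilon(\mathbf y)\prod_iF(x_i,y_i)\,dx_i\,dy_i .
\end{equation}
We also write $Vf(x)=\int_{-\infty}^xf$ and
\[
\langle f_1,\dots,f_n\rangle_x=\int_{x_1<\dots<x_n<x}\det[f_j(x_i)]\,d\mathbf x=\int_{(-\infty,x)^n}\epsilon(\mathbf x)\prod_jf_j(x_j)\,d\mathbf x .
\]

Let us record the mapping properties. The $n$th terms of \eqref{G} and \eqref{tau} both have the form $\frac1{n!}\int_{Q(x,y)^n}\sigma_n\prod v(x_i,y_i)$, where $|\sigma_n|\le1$ and $\sigma_n$ is translation invariant. The mixed derivative of such a term is the density of the image of the measure $\sigma_n\prod v/n!$ under the map to $(\max x_i,\max y_i)$. Its $L^1$ norm on a quadrant $Q$, or on the plane, is therefore at most $\|v\|_{L^1}^n/n!$. So $\sF[v]$ and $\partial_x\partial_y\tau[v]$ are entire maps of $L^1(Q)$.

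By translation invariance, further derivatives fall on the factors $v$ by the Leibniz rule. The weight $1+|x|+|y|$ at the image point is at most the product of the weights at the points $(x_i,y_i)$. Hence both maps act continuously in $\cQ$ and in $\cS$, and they preserve bounded sets and smooth families. Finally,
\begin{equation}\label{U}
\sU[F]=2\left(\tau_{xy}/\tau-\tau_x\tau_y/\tau^2\right),
\end{equation}
where $\tau_x\in L^1_xL^\infty_y$ and $\tau_y\in L^1_yL^\infty_x$ are primitives of $\tau_{xy}$. So $\sU$ is real analytic on the open set $\mathcal O=\{F\in L^1(Q):\inf_Q\tau[F]>0\}$. It preserves $\cQ$ and its smooth families when $\tau>0$, and likewise $\cS$ when $\inf\tau>0$.

\begin{lemma}\label{inverse}
For $u\in\cQ$,
\begin{equation}\label{trace}
\tau[\sF[u]](x,y)=\exp\Big(\frac12\int_{Q(x,y)}u\Big).
\end{equation}
Thus $\sU[\sF[u]]=u$, and the differential $\sF'[u]$ is injective. Conversely, if $F\in\cQ$ and $\tau[F]>0$, then $\sF[\sU[F]]=F$.
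\end{lemma}

\begin{proof}
We first prove the identity
\begin{equation}\label{br}
\tfrac12\langle v,f_1,\dots,f_n\rangle_x+\sum_{j=1}^n\langle f_1,\dots,v\,Vf_j,\dots,f_n\rangle_x=\tfrac12Vv(x)\,\langle f_1,\dots,f_n\rangle_x .
\end{equation}
Both sides are integrals of $v(z)\prod f_j(x_j)$ against kernels that are antisymmetric in the $x_j$. Let $x_1<\dots<x_n$, with exactly $k$ of these points below $z$. The kernel on the left is $\frac12(-1)^k+\sum_{j\le k}(-1)^{k-j}=\frac12$, which is the kernel on the right.

Let $F^s$ be the scattering kernel of the potential $u$ cut off to $y>s$, and let $u^s=u(\cdot,s)$. The series \eqref{G} gives, for $\eta>s$,
\[
-\partial_sF^s(\cdot,\eta)=u^s\,VF^s(\cdot,\eta),\qquad F^s(\cdot,\eta)\to\tfrac12u^\eta\quad(s\uparrow\eta).
\]
Moreover,
\[
\tau[F^s](x,y)=\sum_{n\ge0}\int_{s<y_1<\dots<y_n<y}\langle F^s(\cdot,y_1),\dots,F^s(\cdot,y_n)\rangle_x\,d\mathbf y .
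\]
We differentiate in $s$. The boundary $y_1=s$ produces the first term of \eqref{br}, and the integrand produces the sum. Hence $-\partial_s\tau[F^s]=\frac12Vu^s(x)\,\tau[F^s]$. Integration from $s=y$ to $s=-\infty$ proves \eqref{trace}. By density it holds for all $u\in L^1(Q)$.

Since $\sF'[0]=\frac12\mathrm{id}$, the image of $\sF$ contains a neighbourhood of $0$ in $L^1(Q)$. There $\sF\circ\sU=\mathrm{id}$. The set $\mathcal O$ is connected: cutting $F$ off to $x<r$ replaces $\tau(x,y)$ by $\tau(\min(x,r),y)$, and this joins $F$ to $0$ inside $\mathcal O$. By analyticity, $\sF\circ\sU=\mathrm{id}$ on $\mathcal O$.
\end{proof}

For $u\in\cQ$, let $\mathcal N(u)\in\cQ$ denote the right side of \eqref{NV} with \eqref{ab}.

\begin{lemma}\label{lax}
$\sF'[u]\,\mathcal N(u)=(\partial_x^3+\partial_y^3)\sF[u]$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R)$ let $\Psi=\Psi^g$ solve $\Psi=g(y)+\int_{-\infty}^x\int_y^\infty u\Psi$. It vanishes for large $y$, and its derivatives are bounded on quadrants. Its Neumann series gives
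\[
\Psi^g(x,-\infty)=\int g(\eta)\,G_\eta(x,\eta)\,d\eta .
\]
Let a dot denote the derivative with respect to $u$ in the direction $\mathcal N(u)$, and put $L=\partial_x\partial_y+u$. Then $L\dot\Psi=-\mathcal N(u)\Psi$. Using $L\Psi=0$ and $a_y=u_x$, one computes
\[
L(\Psi_{xxx}+3a\Psi_x)=-\big(u_{xxx}+3(au)_x\big)\Psi ,
\]
and similarly in $y$. Hence $Z=\dot\Psi-\Psi_{xxx}-\Psi_{yyy}-3a\Psi_x-3b\Psi_y$ satisfies $LZ=0$. It vanishes for large $y$ and tends to $-g'''$ as $x\to-\infty$. Therefore $Z=\Psi^{-g'''}$.

As $y\to-\infty$, the functions $a$, $\Psi_y$ and $\Psi_{yyy}$ tend to zero. We obtain
\[
\int g\,(\dot G_\eta-\partial_x^3G_\eta)\,d\eta=-\int g'''G_\eta\,d\eta=\int g\,\partial_\eta^3G_\eta\,d\eta .
\]
Since $g$ is arbitrary, a differentiation in $x$ finishes the proof.
\end{proof}

\section{The Airy function and the sum of minors}\label{s3}

We normalize the Airy function by $\int_\R\Ai=1$. The following inequality is the heart of the paper. Its case $n=1$ is the classical fact that $\int_\zeta^\infty\Ai\ge0$.

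\begin{lemma}\label{airy}
For all $n\ge1$ and all real $\zeta_1<\dots<\zeta_n$,
\begin{equation}\label{W}
\int_{s_1>\dots>s_n>0}\det[\Ai(\zeta_j+s_i)]\,d\mathbf s\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a finite inequality.} Let $P_k$ be the Hermite polynomials, orthonormal for the standard Gaussian measure $\gamma$. They satisfy $P_k'=\sqrt k\,P_{k-1}$ and $zP_k=\sqrt{k+1}\,P_{k+1}+\sqrt k\,P_{k-1}$. Put $M=2N+n$ and $v(z)=\sum_{k=0}^{M-1}P_k(z)e_k\in\R^M$. Orthonormality gives
\[
\beta:=\int v(\lambda)\wedge v'(\lambda)\,d\gamma(\lambda)=\sum_{k=0}^{M-2}\sqrt{k+1}\;e_k\wedge e_{k+1}.
\]
Let $z_1<\dots<z_n$, and consider the coefficient of $e_0\wedge\dots\wedge e_{M-1}$ in $\beta^{\wedge N}\wedge v(z_1)\wedge\dots\wedge v(z_n)$. By the confluent Vandermonde formula it is a positive multiple of
\[
\prod_{i<j}(z_j-z_i)\int\prod_{i<j}(\lambda_j-\lambda_i)^4\prod_{i,j}(z_j-\lambda_i)^2\prod_id\gamma(\lambda_i)\ \ge\ 0 .
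\]
On the other hand, $\beta^{\wedge N}$ is a sum over choices of $N$ disjoint pairs $\{k,k+1\}$. Such pairs can be moved through a wedge product without changing its sign. The unused indices $I=\{k_1<\dots<k_n\}$ range over the sets with $k_i\equiv i-1\pmod2$. Hence
\begin{equation}\label{finite}
\sum_Ic_I\det[P_{k_i}(z_j)]\ge0 ,
\end{equation}
where $c_I$ is the product of $\sqrt{k+1}$ over the pairs, divided by its value for $I=\{M-n,\dots,M-1\}$. Lowering an index of $I$ from $k+2$ to $k$ multiplies $c_I$ by $\sqrt{(k+2)/(k+1)}$. Therefore
\begin{equation}\label{cI}
1\le c_I\le\prod_i\sqrt{M/(k_i+1)} .
\end{equation}

\emph{Step 2: the limit.} Put $z_j=2\sqrt M+\zeta_jM^{-1/6}$ and $s=(M-k)M^{-1/3}$. The Plancherel--Rotach formula \cite[Lemma 3.7.2]{AGZ} states that $(2\pi)^{-1/4}k^{1/12}e^{-z^2/4}P_k(z)\to\Ai(\zeta)$ for $z=2\sqrt k+\zeta k^{-1/6}$, locally uniformly in $\zeta$. It gives, uniformly for bounded $s$,
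\[
\pi_j(k):=(2\pi)^{-1/4}M^{1/12}e^{-z_j^2/4}P_k(z_j)=\Ai(\zeta_j+s)+o(1).
\]

To control large $s$, fix $s_0\ge0$ with $s_0+\zeta_1\ge1$. Put $m=\lfloor M-s_0M^{1/3}\rfloor$ and $\rho=1+M^{-1/3}$. Then
\[
\sqrt m\,(\rho+\rho^{-1})\le2\sqrt m+M^{-1/6}\le z_j .
\]
The recurrence now shows, by induction on $k$, that $P_{k+1}(z_j)\ge\rho P_k(z_j)>0$ for $k<m$. Consequently $|\pi_j(k)|\le Ce^{-s/2}$ for all $k<M$, with $C$ independent of $M$.

Also $\sqrt{M/(k+1)}\le C(1+s)$, as one sees by treating $k\ge M/2$ and $k<M/2$ separately. By \eqref{cI}, $c_I\to1$ uniformly when the $s_i$ stay bounded. After multiplication by a positive factor, \eqref{finite} is thus a Riemann sum of mesh $2M^{-1/3}$ with an integrable majorant. It converges to the integral in \eqref{W}.
\end{proof}

Let us apply this to the linear equation
\begin{equation}\label{lin}
F_t=F_{xxx}+F_{yyy},\qquad F(0)=F_0 .
\end{equation}
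Let $\cE$ be the union over $\kappa\ge0$ of the spaces $(1+e^{\kappa x})(1+e^{\kappa y})\cS$. Then $\cS\subset\cE\subset\cQ$. Conjugation by $e^{\kappa x}$ turns $e^{t\partial_x^3}$ into the Fourier multiplier $e^{t(\kappa+ik)^3}$, of modulus $e^{t(\kappa^3-3\kappa k^2)}$. So for $F_0\in\cE$, equation \eqref{lin} has a solution in the same space that is smooth for $t\ge0$. For $t>0$ it is
\begin{equation}\label{conv}
F(t,x,y)=\iint E_t(x-\xi)E_t(y-\eta)F_0(\xi,\eta)\,d\xi\,d\eta,\qquad E_t(x)=\frac1{\sqrt[3]{3t}}\Ai\Big(\frac{-x}{\sqrt[3]{3t}}\Big).
\end{equation}

We say that $F_0$ is $TN_N$ if $\det[F_0(\xi_i,\eta_j)]\ge0$ for all $\xi_1<\dots<\xi_n$ and $\eta_1<\dots<\eta_n$ with $n\le N$. It is \emph{totally nonnegative} if this holds for every $N$.

\begin{lemma}\label{pos}
If $F_0\in\cE$ is $TN_N$, then $\tau_n[F(t)]\ge0$ for all $n\le N$ and all $t\ge0$.
\end{lemma}

\begin{proof}
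The case $t=0$ is immediate. For $t>0$ we insert \eqref{conv} into \eqref{eps}. Fubini's theorem applies, because $\int_{-\infty}^x|E_t(x'-\xi)|\,dx'$ grows polynomially as $\xi\to-\infty$ and decays faster than any exponential as $\xi\to+\infty$. Put $W(x;\boldsymbol\xi)=\langle E_t(\cdot-\xi_1),\dots,E_t(\cdot-\xi_n)\rangle_x$, which is antisymmetric in $\boldsymbol\xi$. We get
\[
\tau_n[F(t)](x,y)=\int_{\substack{\xi_1<\dots<\xi_n\\ \eta_1<\dots<\eta_n}}W(x;\boldsymbol\xi)\,W(y;\boldsymbol\eta)\det[F_0(\xi_i,\eta_j)]\,d\boldsymbol\xi\,d\boldsymbol\eta .
\]
The substitution $x_i=x-\sqrt[3]{3t}\,s_i$ turns $W(x;\boldsymbol\xi)$ into the integral \eqref{W} with $\zeta_j=(\xi_j-x)/\sqrt[3]{3t}$. All three factors are nonnegative.
\end{proof}

\section{The Cauchy problem for the Novikov--Veselov equation}\label{s4}

A \emph{regular solution} on $[0,T)$ is a smooth family $u(t)\in\cQ$ that satisfies \eqref{NV} and \eqref{ab} and obeys, on each compact time interval, a bound
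\begin{equation}\label{growth}
|G[u(t)](x,y)|\le Ce^{\kappa(x_++y_+)},\qquad x_+=\max(x,0).
\end{equation}
Since $|G[u]|\le\exp\|u\|_{L^1}$, the bound is automatic for Schwartz solutions.

\begin{lemma}\label{life}
Let $u_0\in\cQ$ and $F_0=\sF[u_0]\in\cE$. A regular solution with $u(0)=u_0$ exists on $[0,T)$ if and only if $\tau[F(t)]>0$ on $\R^2$ for $0\le t<T$. It is then unique and equals $\sU[F(t)]$.
\end{lemma}

\begin{proof}
Suppose $\tau>0$ and put $u=\sU[F(t)]$. By Lemma \ref{inverse}, $u(0)=u_0$ and $\sF[u]=F(t)$, which also gives \eqref{growth}. By Lemma \ref{lax}, $\sF'[u](u_t-\mathcal N(u))=0$. Since $\sF'[u]$ is injective, $u$ solves \eqref{NV}.

Conversely, let $u$ be a regular solution. By Lemma \ref{lax}, the function $H=G[u(t)]-1-2\int_{Q(x,y)}F(t)$ solves the linear equation \eqref{lin} with $H(0)=0$. It obeys a bound of the form \eqref{growth}. For $\varphi_0\in C_c^\infty(\R^2)$ put $\varphi(s)=e^{(s-t)(\partial_x^3+\partial_y^3)}\varphi_0$, where $0\le s\le t$. The multiplier $e^{(s-t)(ik-\kappa)^3}$ is bounded, so $(1+e^{\kappa x})(1+e^{\kappa y})\varphi(s)$ stays bounded in $\cS$. We may therefore integrate by parts against $\varphi$, using cutoffs, and find that $\int H(s)\varphi(s)$ is constant. Hence $H=0$ and $\sF[u(t)]=F(t)$. Now \eqref{trace} gives $\tau>0$ and $u=\sU[F(t)]$.
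\end{proof}

\begin{theorem}\label{global}
Let $u_0\in\cQ$ have a totally nonnegative scattering kernel $F_0\in\cE$. Then the Cauchy problem has a unique regular solution on $[0,\infty)$, namely
\begin{equation}\label{sol}
u=2\partial_x\partial_y\ln\tau[F(t)],\qquad \tau[F(t)]\ge1 .
\end{equation}
If $u_0\in\cS$, then $u\in C^\infty([0,\infty);\cS)$. Every totally nonnegative $F_0\in\cE$ is the kernel of exactly one datum $u_0\in\cQ$.
\end{theorem}

\begin{proof}
Lemma \ref{pos} gives $\tau\ge1$, and Lemma \ref{life} applies. The Schwartz statement follows from the mapping properties in Sec.~\ref{s2}. The last statement follows from Lemma \ref{inverse}, since $\tau[F_0]\ge1$.
\end{proof}

Total nonnegativity consists of infinitely many inequalities and is not an open condition. For Schwartz data both restrictions can be removed.

\begin{theorem}\label{stable}
For each bounded set $\mathcal B\subset\cS$ there is an $N$ with the following property. If $v\in\mathcal B$ and $\sF[v]$ is $TN_N$, then every $u_0$ in some Schwartz neighbourhood of $v$ gives a unique Schwartz solution on $[0,\infty)$. It satisfies $\tau\ge\frac12$ and $|u|\le Ct^{-2/3}$.
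\end{theorem}

\begin{proof}
For Schwartz functions of one variable write $\|f\|=\|(1+|x|)f\|_{L^2}$ and $f(t)=e^{t\partial_x^3}f$. The functions $\Ai$ and $K(X)=\int_{-X}^\infty\Ai$ are bounded. Hence
\[
|f(t,x)|\le Ct^{-1/3}\|f\|,\qquad |\langle f(t)\rangle_x|=|Vf(t,x)|\le C\|f\| .
\]

We claim that also $|\langle f(t),g(t)\rangle_x|\le C\|f\|\,\|g\|$. Fix a Schwartz function $\varphi$ of integral $1$, and write $f=c\varphi+\tilde f'$ with $c=\int f$. Hardy's inequality gives $\|\tilde f\|_{H^1}\le C\|f\|$. At any time,
\[
\langle\tilde f',g\rangle_x=2\int_{-\infty}^x\tilde fg-\tilde f(x)\,Vg(x).
\]
This has the required bound, because the flow preserves the $L^2$ and $H^1$ norms. The remaining term $c\langle\varphi,g\rangle_x=-c\langle\tilde g',\varphi\rangle_x$ is of the same type. The claim follows.

By de Bruijn's formula \cite{dB}, $\langle f_1,\dots,f_n\rangle_x$ is the Pfaffian of the matrix $[\langle f_i,f_j\rangle_x]$, bordered by the $\langle f_i\rangle_x$ when $n$ is odd. Hadamard's inequality yields
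\[
|\langle f_1(t),\dots,f_n(t)\rangle_x|\le C^nn^{n/4}\prod_i\|f_i\| .
\]
Expand $F_0=\sum c_{jk}\chi_j(x)\chi_k(y)$ in Hermite functions. Since $\|\chi_j\|=O(\sqrt{1+j})$, the norm $\|F_0\|_*=\sum|c_{jk}|\,\|\chi_j\|\,\|\chi_k\|$ is continuous on $\cS$. From \eqref{eps} and $n^n\le e^nn!$ we obtain, uniformly in $t$, $x$ and $y$,
\begin{equation}\label{bound}
|\tau_n[F(t)]|\le(C_0\|F_0\|_*)^n/\sqrt{n!}\,.
\end{equation}
The same estimate holds for the associated multilinear form. So the map $F_0\mapsto\tau[F(t)](x,y)$ is Lipschitz on $\|\cdot\|_*$-balls, uniformly in $t$, $x$ and $y$.

Let $R=\sup_{v\in\mathcal B}\|\sF[v]\|_*$, and choose $N$ with $\sum_{n>N}(C_0R)^n/\sqrt{n!}\le\frac14$. By Lemma \ref{pos}, the datum $v$ has $\tau\ge\frac34$ for all $t\ge0$. By the continuity of $\sF$, all nearby data have $\tau\ge\frac12$, and Lemma \ref{life} applies.

Finally,
\[
\partial_x\langle f_1,\dots,f_n\rangle_x=\sum_j(-1)^{n-j}f_j(x)\,\langle f_1,\dots,\widehat{f_j},\dots,f_n\rangle_x .
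\]
The argument for \eqref{bound} then gives $|\tau_x|+|\tau_y|\le Ct^{-1/3}$ and $|\tau_{xy}|\le Ct^{-2/3}$. The decay follows from \eqref{U}.
\end{proof}

\section{The Laplace transformation: how to recognize the data}\label{s5}

The hypothesis of Theorem \ref{global} concerns the scattering kernel. Let us show that it can be checked by differentiating the potential.

\begin{theorem}\label{laplace}
Let $u\in\cQ$, and suppose that $h_0,\dots,h_{n-1}$ are positive on $\R^2$. Then $\sF[u]$ is $TN_n$. If in addition $h_n\equiv0$, then $\sF[u]$ is totally nonnegative.
\end{theorem}

We work on a rectangle $[x_0,\xi]\times[y_0,\eta]$. Its left and top sides, which meet at $p=(x_0,\eta)$, will be called \emph{incoming}. A minor of a matrix is \emph{initial} if it uses consecutive rows and the first columns.

\begin{lemma}\label{chain}
Consider the system
\begin{equation}\label{sys}
\partial_x\psi_k=p_k\psi_{k+1}+\alpha_k\psi_k,\qquad-\partial_y\psi_{k+1}=q_k\psi_k+\beta_k\psi_{k+1},\qquad0\le k<n,
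\end{equation}
with smooth coefficients and $p_k,q_k>0$. Let $n$ solutions be the columns of an $(n+1)\times n$ matrix. If its initial minors are positive on the incoming sides, then they are positive on the rectangle.
\end{lemma}

\begin{proof}
After multiplication by integrating factors, each pair $(\psi_k,\psi_{k+1})$ solves a Volterra system with positive kernels and with data on the incoming sides. So the first column $\psi^1$ is positive on the rectangle. This settles $n=1$.

For another solution put $\phi_k=\psi_k/\psi^1_k$ and $d_k=\phi_{k+1}-\phi_k$. Then $\partial_x\phi_k=\tilde p_kd_k$ and $\partial_y\phi_{k+1}=\tilde q_kd_k$, where $\tilde p_k=p_k\psi^1_{k+1}/\psi^1_k>0$ and $\tilde q_k=q_k\psi^1_k/\psi^1_{k+1}>0$. Consequently
\[
\partial_xd_k=\tilde p_{k+1}d_{k+1}-\tilde p_kd_k,\qquad-\partial_yd_{k+1}=\tilde q_kd_k-\tilde q_{k+1}d_{k+1},\qquad0\le k<n-1 .
\]
This is a system of type \eqref{sys} with $n-1$ in place of $n$. The initial minors of order $m$ of the original matrix are positive multiples of the initial minors of order $m-1$ of the new one. Induction completes the proof.
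\end{proof}

We shall use three classical facts \cite{Karlin,Pinkus}.
\begin{itemize}
\item If the initial minors of a matrix are positive, then so are all minors that use its first columns (Fekete).
\item Matrices with all minors positive are dense among those with all minors nonnegative (Whitney).
\item A smooth kernel on a product of open intervals is $TN_n$ if $\det[\partial_\xi^{i}\partial_\eta^{j}F]_{i,j=0}^{m-1}>0$ everywhere for each $m\le n$ \cite[Ch.~2]{Karlin}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{laplace}]
\emph{Step 1: the Laplace sequence.} Put $\alpha_0=0$ and $\alpha_k=\partial_x\ln(h_0\cdots h_{k-1})$. For a solution $\psi_0$ of \eqref{M}, define $\psi_{k+1}=\partial_x\psi_k-\alpha_k\psi_k$. Induction and \eqref{h} give $\partial_y\psi_{k+1}=-h_k\psi_k$. So $\psi=(\psi_0,\dots,\psi_n)$ solves \eqref{sys} with $p_k=1$, $q_k=h_k$ and $\beta_k=0$.

For $0\le j\le n$ let $\psi^{[j]}$ be the solution for which $\psi_k(p)=\delta_{kj}$, $\psi_0$ is constant on the left side, and $\psi_{n+1}=0$ on the top side. These conditions fix $\psi_0$ on the incoming sides through ordinary differential equations, so they define a Goursat problem. Let $Y=[\psi^{[j]}_k]_{k,j=0}^n$.

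Starting from $Y(p)=I$, along each incoming side $Y$ solves a linear equation whose matrix is bidiagonal with positive off-diagonal entries. So there $Y$ is triangular with positive diagonal, and all its minors are nonnegative, since it is a limit of products of nonnegative bidiagonal matrices.

\emph{Step 2: a positive minor.} Let $C$ be an $(n+1)\times n$ matrix with all minors positive. By the Cauchy--Binet formula, $YC$ has the same property on the incoming sides. By Lemma \ref{chain} and Fekete's theorem, its $n\times n$ minors are positive on the rectangle.

Let $C$ tend to the last $n$ columns of the identity matrix. We find $\Delta_m\ge0$ for all $m$, where $\Delta_m$ is the minor of $Y$ with row $m$ and column $0$ deleted. Now $-\partial_y\Delta_0=h_0\Delta_1\ge0$, and $\Delta_0>0$ on the top side. Therefore $\Delta_0(\xi,y_0)>0$.

\emph{Step 3: derivatives of the kernel.} Let $\tilde G$ and $\tilde F$ be the Riemann function and the kernel of $u$ cut off to $x>x_0$, $y>y_0$. Then $\tilde G(\xi,\eta)=\psi^{[0]}_0(\xi,y_0)$. The solutions $\psi^{[j]}$ depend on $\eta$ through $p$, and we claim that
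\begin{equation}\label{shift}
\partial_\eta\psi^{[j]}=h_j(p)\,\psi^{[j+1]},\qquad j<n .
\end{equation}
A solution is determined by the values of $\psi_j$ on the left side and of $\psi_{j+1}$ on the top side, so it suffices to compare these. On the left, $\psi_j^{[j]}=1$ and $\psi_j^{[j+1]}=0$, in agreement with \eqref{shift}. On the top, we differentiate the condition $\psi^{[j]}_{j+1}|_{y=\eta}=0$ in $\eta$ and get
\[
\partial_\eta\psi^{[j]}_{j+1}=h_j\psi_j^{[j]}=h_j\exp\int_{x_0}^x\alpha_j=h_j(p)\exp\int_{x_0}^x\alpha_{j+1}=h_j(p)\,\psi^{[j+1]}_{j+1}.
\]
This proves the claim.

Since $\alpha_0=0$, the derivative $\partial_x^i\psi_0$ equals $\psi_i$ plus a combination of $\psi_1,\dots,\psi_{i-1}$. By \eqref{shift}, $\partial_\eta^j\psi^{[0]}$ is a positive multiple of $\psi^{[j]}$ plus a combination of $\psi^{[1]},\dots,\psi^{[j-1]}$. Hence $\det[\partial_\xi^i\partial_\eta^j\tilde G]_{i,j=1}^n$ is a positive multiple of $\Delta_0(\xi,y_0)$, and so it is positive. The same argument applies to every order $m\le n$. Thus $\tilde F$ is $TN_n$ on $(x_0,\infty)\times(y_0,\infty)$.

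If $h_n\equiv0$, then $\partial_y\psi^{[0]}_{n+1}=0$, and so $\psi^{[0]}_{n+1}\equiv0$. This means that $(\partial_\xi-\alpha_n)\cdots(\partial_\xi-\alpha_1)\tilde F=0$, where the coefficients $\alpha_k(\xi,y_0)$ do not depend on $\eta$. Then $\tilde F$ has rank at most $n$, and its larger minors vanish.

Finally, let $x_0,y_0\to-\infty$. Since $u>0$, the kernel $\tilde F$ increases pointwise to $\sF[u]$, and the inequalities persist.
\end{proof}

The Main Theorem follows from Theorem \ref{laplace} and from Theorem \ref{stable} with $\mathcal B=\{u_0\}$. In summary, for a Schwartz datum the procedure is as follows.
\begin{enumerate}
\item Compute the invariants \eqref{h} and check their signs.
\item Obtain $F_0=\frac12G_{\xi\eta}$ from the linear Goursat problem, that is, from \eqref{G}.
\item Evolve $F_0$ by the Airy integral \eqref{conv}.
\item Sum the minors \eqref{tau} and substitute the result into \eqref{sol}.
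\end{enumerate}

Let us give three families of examples.

\emph{Products.} Let $u_0=f(x)g(y)$ with $f,g\ge0$ smooth. Assume that $f$, $g$ and all their derivatives are bounded and decay rapidly at $-\infty$. Where $u_0>0$ we have $h_k=u_0$ for all $k$. With $A=Vf$ and $B=Vg$, the series \eqref{G} gives
\[
F_0=\frac12f(x)g(y)\sum_{k\ge0}\frac{A(x)^kB(y)^k}{(k!)^2}.
\]
This kernel is totally nonnegative by the Cauchy--Binet formula, since $A$ and $B$ are nonnegative and nondecreasing. It lies in $\cE$, since the series $\sum z^k/(k!)^2$ and its derivatives at $z=AB$ are at most $e^{A+B}$. So both
\[
u_0=\mu e^{-x^2-y^2}\qquad\text{and}\qquad u_0=\mu(1+\tanh x)(1+\tanh y)
\]
give global smooth solutions for every $\mu>0$. The second datum is not integrable.

\emph{Multiples of Liouville potentials.} Let $f,g>0$ be Schwartz functions, and put $\Lambda_\pm=fg/(1\pm AB)^2$. For the lower sign assume $\sup AB<1$. Since $(\ln\Lambda_\pm)_{xy}=\mp2\Lambda_\pm$, the datum $\mu\Lambda_\pm$ has
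\[
h_k=\big(\mu\mp k(k+1)\big)\Lambda_\pm .
\]
The Main Theorem applies to $\mu\Lambda_-$ for all $\mu>0$, and to $\nu(\nu+1)\Lambda_+$ for all integers $\nu\ge1$. Among these, only $2\Lambda_+$ has the form treated in \cite{YYY}.

\emph{Prescribed kernels.} By the last part of Theorem \ref{global}, one may start from any totally nonnegative kernel in $\cE$. One example is $\mu e^{-x^2-y^2+2\rho xy}$ with $\mu>0$ and $0\le\rho<1$. Another is a finite sum $\sum c_{ij}e^{k_ix+l_jy}$, with positive increasing $k_i$ and $l_j$ and a totally nonnegative matrix $[c_{ij}]$. These sums give line solitons.

\section{The limits of the method: signs and higher-order equations}\label{s6}

Kernels of rank one already show that the sign of the data, the direction of time and the order of the equation all matter.

\textbf{Case 1: negative data or negative time.} Let $\varphi>0$ be a Schwartz function of integral $1$. Take $F_0=c\,\varphi(x)\varphi(y)$ with $c>-1$, and put $A(t,x)=V(e^{t\partial_x^3}\varphi)(x)$. Then $\tau=1+cA(t,x)A(t,y)$, and $u_0=\sU[F_0]$ is a Schwartz function with the sign of $c$. By dominated convergence,
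\[
A(t,|3t|^{1/3}X)\to K(X)\quad(t\to+\infty),\qquad A(t,|3t|^{1/3}X)\to1-K(-X)\quad(t\to-\infty).
\]
The function $K$ oscillates about $1$ as $X\to+\infty$, so $K_*=\max K>1$.

If $-1<c<-K_*^{-2}$, then $\tau$ acquires a zero at a positive time. By Lemma \ref{life} there is no global regular solution. If $c>1/(K_*-1)$, then $\tau$ acquires a zero at a negative time, because $A(t,+\infty)=1$. For Schwartz solutions the second half of the proof of Lemma \ref{life} works backward in time as well. So this solution is global forward in time and blows up backward in time.

\textbf{Case 2: odd order $n\ge5$.} For the higher flows the method of \cite{YYY} gives \eqref{YYY} with $A_t=\partial_x^nA$ and $B_t=\partial_y^nB$. Put $q=\tan(2\pi/n)$ and $\lambda=(1+iq)^n=\cos^{-n}(2\pi/n)>1$. Take
\[
A=e^{x+t}\big(1+\varepsilon e^{(\lambda-1)t}\cos qx\big),\qquad B=e^{-y-t},\qquad0<\varepsilon<(1+q^2)^{-1/2}.
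\]
At $t=0$ we have $\ln(A+B)=\ln(1+Ae^y)-y$. So the datum has the kernel $A_x(0,x)e^y\in\cE$, which is positive and of rank one. By Theorem \ref{global} it evolves globally under the NV equation.

Under the flow of order $n$, however, $A$ takes negative values once $\varepsilon e^{(\lambda-1)t}>1$. Then $A+B$ vanishes at points where $A_xB_y\ne0$, and \eqref{YYY} is singular. For $n=3$ this mechanism is absent, since $\operatorname{Re}(1+iq)^3=1-3q^2<1$ for every $q\ne0$.

\section{Conclusion}

We have obtained a criterion of global regularity for the hyperbolic NV equation that involves no smallness. The Laplace invariants of the datum control the signs of the minors of its scattering kernel. The Airy flow then keeps the integral of each minor nonnegative, so the tau function never vanishes. The Liouville equation $h_1\equiv0$, on which the formula of \cite{YYY} rests, describes the shortest of these Laplace sequences.

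The criterion is sufficient but not necessary, as the neighbourhoods in Theorem \ref{stable} show. We have not decided whether the single inequality $u_0\ge0$ implies global existence. It would also be interesting to describe the long-time behaviour of the solutions with step-like data.

\end{document}
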